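\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}
\newtheorem*{teoC}{Theorem C}
\newtheorem*{teoD}{Theorem D}
\theoremstyle{definition}
\newtheorem{defn}[teo]{Definition}
\newtheorem{obs}[teo]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\Rig}{\mathcal{R}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Center Lyapunov exponents: a short proof]{Lyapunov exponents of accessible maps with 2-dimensional center bundle: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liang, Marin and Yang proved two theorems on accessible, pinched and bunched partially hyperbolic symplectic diffeomorphisms with 2-dimensional center: non-uniform hyperbolicity is $C^r$ open, and the center exponents are continuous on a $C^r$ open and dense set. We derive both from one fact: the exponents converge along every convergent sequence of maps that admit holonomy invariant measures. The proof uses neither periodic points nor perturbations. For volume-preserving maps it removes a hypothesis from the known results.
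\end{abstract}

\maketitle

\section{Introduction}

Lyapunov exponents are limits along typical orbits, and nothing in their definition prevents them from jumping when the map is slightly changed. Pesin theory \cite{P,K} applies to the \emph{non-uniformly hyperbolic} maps, those whose exponents are non-zero almost everywhere, so one would like to know when this property persists.

In the $C^1$ topology it often does not. By the Ma\~n\'e--Bochi theorem \cite{B1}, a generic area-preserving surface diffeomorphism is Anosov or has zero exponents, and Bochi \cite{B2} found a symplectic counterpart in all dimensions. Liang, Marin and Yang \cite{LMY} showed that a second derivative changes the picture. Their setting is the class $\B^r_\omega(M)$ of accessible, pinched and bunched partially hyperbolic symplectic $C^r$ diffeomorphisms with 2-dimensional center, defined in Section 2.

\begin{teoA}[\cite{LMY}]
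For $r\geq2$, non-uniform hyperbolicity is a $C^r$ open property in $\B^r_\omega(M)$.
\end{teoA}

Continuity of the exponents is best understood for linear cocycles. In dimension two it holds for random products (Bocker and Viana \cite{BV}) and for fiber-bunched cocycles over hyperbolic systems (Backes, Brown and Butler \cite{BBB}). For partially hyperbolic diffeomorphisms, Carrasco, Obata, Saghin and Yang \cite{COSY} recently obtained it under hypotheses of expansion on average. The second theorem of \cite{LMY} concerns the whole class $\B^r_\omega(M)$.

\begin{teoB}[\cite{LMY}]
For $r\geq2$, the center Lyapunov exponents are continuous at every point of a $C^r$ open and dense subset of $\B^r_\omega(M)$.
\end{teoB}

We give a short common proof of these theorems and of their volume-preserving versions. It dispenses with three ingredients of the proofs in \cite{LMY} and in the sequel \cite{LMY2}.

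\begin{enumerate}[label=(\roman*)]
\item \emph{Closedness of $u$-states when the base map varies}, which is proved in \cite{LMY2} through semicontinuity of partial entropy. We pass one inequality between measures to the limit instead.
\item \emph{Katok's theorem on hyperbolic periodic points} \cite{K}. We close an orbit segment with an $su$-path instead. Backes, Poletti and S\'anchez \cite{BPS} also avoid periodic points in their analogue of Theorem A for cocycles over a fixed map. They use a case analysis of atoms and loop holonomies that is not needed here.
\item \emph{The perturbation argument for Theorem B}, with its slowly recurrent $su$-loop and its exponential estimates for the perturbed holonomies. We replace all of it by the fact that the boundary of a closed set is nowhere dense.
\end{enumerate}

No result of \cite{LMY,LMY2,BPS} is used. Besides classical facts and ergodicity \cite{BW}, we quote three earlier tools, on which \cite{LMY} also relies: linear holonomies (Proposition \ref{hol}), the Invariance Principle (Theorem \ref{IP}) and stable accessibility (Theorem \ref{access}).

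\section{Preliminaries and Statements}

Let $M$ be a closed manifold, $\mu$ a probability measure equivalent to volume, and $r\geq2$. When $M$ carries a symplectic form $\omega$, we take $\mu$ to be its normalized volume.

A diffeomorphism $f$ is \emph{partially hyperbolic} if $Df$ preserves a splitting $TM=E^s\oplus E^c\oplus E^u$ into non-zero bundles and, in some Riemannian metric, all unit vectors $v^s\in E^s$, $v^c\in E^c$, $v^u\in E^u$ satisfy
\[
\chi<\|Df\,v^s\|<\nu<\gamma<\|Df\,v^c\|<\hat\gamma^{-1}<\hat\nu^{-1}<\|Df\,v^u\|<\hat\chi^{-1}.
\]
Here the six bounds are positive continuous functions of the base point, with $\nu,\hat\nu<1$. The map is \emph{pinched and bunched} if, for some $\alpha>0$,
\[
\max\{\nu/\gamma,\ \hat\nu/\hat\gamma\}<\min\{\chi,\hat\chi\}^\alpha
\qquad\text{and}\qquad
\max\{\nu,\hat\nu\}^\alpha<\gamma\hat\gamma .
\]

The bundles $E^s$ and $E^u$ are tangent to invariant foliations $W^s$ and $W^u$, with leaf distances $d^s$ and $d^u$. The three bundles depend continuously on the map and the point. So do the discs of bounded radius in the leaves, in the $C^1$ sense \cite{HPS}.

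An \emph{$su$-path} is a sequence of points $z_0,\dots,z_n$ in which each leg $(z_i,z_{i+1})$ is marked $s$ or $u$ and lies in one leaf of the corresponding foliation. It is an \emph{$N$-path} if $n\leq N$ and the endpoints of each leg are at leaf distance at most $N$. The map is \emph{accessible} if any two points are joined by an $su$-path.

\begin{defn}
For $*\in\{\mu,\omega\}$, let $\B^r_*(M)$ be the set of $C^r$ partially hyperbolic diffeomorphisms that preserve $*$, are accessible, pinched and bunched, and have $\dim E^c=2$. We write $\B$ for $\B^2_\mu(M)$ with the $C^2$ topology.
\end{defn}

\begin{obs}\label{basic}
The set $\B^r_*(M)$ is open among the $C^r$ diffeomorphisms preserving $*$, by \cite{AV2}. Its elements are center bunched, hence ergodic \cite{BW}. The inclusion $\B^r_*(M)\to\B$ is continuous, and $f\mapsto f^{-1}$ is a homeomorphism of $\B$.
\end{obs}

By ergodicity, $Df|E^c$ has two almost everywhere constant Lyapunov exponents $\lambda^+(f)\geq\lambda^-(f)$, the \emph{center exponents}. Put $\lambda=(\lambda^+,\lambda^-)\colon\B\to\mathbb{R}^2$. Theorem B says that the restriction of $\lambda$ to $\B^r_\omega(M)$ is continuous at every point of an open and dense set, all in the $C^r$ topology.

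The exponents do not depend on the metric, so we fix one smooth metric for the rest of the paper. Note that the sum
\begin{equation}\label{sum}
\lambda^+(f)+\lambda^-(f)=\int\log\bigl|\det (Df|E^c)\bigr|\,d\mu
\end{equation}
is continuous on $\B$.

\subsection{The volume-preserving case}

\begin{teoC}
For $r\geq2$, the set $\{\lambda^+>\lambda^-\}$ is $C^r$ open in $\B^r_\mu(M)$.
\end{teoC}

\begin{teoD}
For $r\geq2$, the center Lyapunov exponents are continuous at every point of a $C^r$ open and dense subset of $\B^r_\mu(M)$.
\end{teoD}

In \cite{LMY} these are proved within the open set of maps having a hyperbolic periodic point whose center eigenvalues have different moduli. Those statements follow from ours by restriction. Viana's conjecture that the exponents are continuous everywhere (see \cite{LMY}) is not settled here.

\subsection{Strategy of the proof}

Call a map \emph{rigid} if the circles $\PP(E^c(x))$ carry a continuous family of probability measures that is invariant under the derivative and the holonomies. Maps with $\lambda^+=\lambda^-$ are rigid, and so are the discontinuity points of $\lambda$ (Section 4). Theorem \ref{main} says that $\lambda(f_k)\to\lambda(f)$ whenever $f_k\to f$ and the $f_k$ are rigid. This gives Theorems A and C at once. It also shows that $\lambda$ is continuous away from the boundary of the closure of the rigid maps, which gives Theorems B and D.

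\section{The derivative along the center bundle}

\begin{prop}[{\cite[Section 3]{ASV}, \cite[Section 3]{M}}]\label{hol}
For $f\in\B$ and $y\in W^s(x)$ there are linear isomorphisms $H^s_{x,y}\colon E^c(x)\to E^c(y)$ such that
\begin{enumerate}[label=\emph{(\alph*)}]
\item $H^s_{y,z}H^s_{x,y}=H^s_{x,z}$;
\item $Df_y\,H^s_{x,y}=H^s_{f(x),f(y)}\,Df_x$ on $E^c(x)$;
\item for each $L>0$, the map $(f,x,y)\mapsto H^s_{x,y}$ is continuous on the set where $d^s(x,y)\leq L$.
\end{enumerate}
\end{prop}

These are the \emph{stable holonomies}. The \emph{unstable holonomies} $H^u_{x,y}$ are the stable holonomies of $f^{-1}$. We use the same symbol for a linear map and its action on lines, and we regard all the bundles $\PP(E^c)$ as subsets of the compact space $\PP(TM)$.

A \emph{lift} is a $Df$-invariant probability measure $m$ on $\PP(E^c)$ that projects to $\mu$. Lifts exist by compactness. Write $m=\int m_x\,d\mu(x)$ for the disintegration along the fibers. A lift is a \emph{$u$-state} if there is a set of full measure such that $(H^u_{x,y})_*m_x=m_y$ for any two points of the set in the same unstable leaf. One defines \emph{$s$-states} in the same way. For a line $\xi\in\PP(TM)$, let $\Phi_f(\xi)=\log\|Df|\xi\|$.

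The next two lemmas are classical.

\begin{lemma}\label{lifts}
Let $f\in\B$ and let $m$ be a lift.
\begin{enumerate}[label=\emph{(\alph*)}]
\item If $\lambda^+=\lambda^-$, then $\int\Phi_f\,dm=\lambda^+$.
\item If $\lambda^+>\lambda^-$, let $E^\pm$ be the Oseledets lines and $m^\pm=\int\delta_{E^\pm(x)}\,d\mu(x)$. Then $\int\Phi_f\,dm^\pm=\lambda^\pm$, and $m=(1-t)m^++t\,m^-$ for some $t\in[0,1]$. Moreover, $m^+$ is a $u$-state and $m^-$ is an $s$-state.
\end{enumerate}
\end{lemma}

\begin{proof}
The integrals are given by the theorems of Birkhoff and Oseledets. In case (b), the forward and backward Birkhoff averages of $\Phi_f$ at a line other than $E^\pm(x)$ are $\lambda^+$ and $\lambda^-$. The two averages agree $m$-almost everywhere, so $m_x$ is carried by $\{E^+(x),E^-(x)\}$. The weights are $f$-invariant functions, hence constant.

By Proposition \ref{hol}(b) and (c), the vectors $v$ and $H^s_{x,y}v$ have the same forward growth rate. Thus $H^s_{x,y}E^-(x)=E^-(y)$ whenever $x$ and $y$ are Oseledets regular. Reversing time gives $H^u_{x,y}E^+(x)=E^+(y)$.
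\end{proof}

Let $\sigma_x$ be the measure on $W^u(x)$ with density $y\mapsto\max\{0,1-d^u(x,y)\}$ with respect to leaf volume. As a measure on $M$, it depends continuously on $(f,x)$.

\begin{lemma}\label{ac}
There is a constant $C$, locally uniform in $f\in\B$, such that
\[
\int\sigma_x\,d\mu(x)\leq C\mu .
\]
\end{lemma}

\begin{proof}
We use absolute continuity of $W^u$ in its standard form (\cite{BP,PS}; see \cite[Section 11.2]{BDV}). In a foliation box, the conditional measures of $\mu$ on the plaques have positive densities $\rho$ with
\[
\frac{\rho(x)}{\rho(y)}=\Delta(x,y):=\prod_{n\geq1}\frac{|\det (Df|E^u(f^{-n}y))|}{|\det (Df|E^u(f^{-n}x))|}.
\]
By bounded distortion, $\Delta$ is bounded on $\{d^u\leq1\}$, uniformly in a $C^2$ neighborhood of $f$. Split the set of pairs $\{d^u\leq1\}$ into countably many Borel pieces, each consisting of pairs that share a plaque of one box. Fubini's theorem on the plaques gives, for Borel $\psi\geq0$,
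\[
\iint\psi(y)\,d\sigma_x(y)\,d\mu(x)=\int\psi(y)\Bigl(\int\Delta(x,y)\,d\sigma_y(x)\Bigr)d\mu(y)\leq C\int\psi\,d\mu.\qedhere
\]
\end{proof}

\section{Rigid maps and discontinuity points}

\begin{defn}
An \emph{invariant family} for $f\in\B$ is a weak$^*$ continuous family of probability measures $m_x$ on $\PP(E^c(x))$, defined for all $x\in M$, that is preserved by $Df$ and by all stable and unstable holonomies. We call $f$ \emph{rigid} if it has one, and denote the set of rigid maps by $\Rig$.
\end{defn}

The following is the Invariance Principle of Avila, Santamaria and Viana, applied to the projectivization of $Df|E^c$.

\begin{teo}[{\cite[Theorems C and D]{ASV}}]\label{IP}
Let $f\in\B$ and let $m$ be a lift. If $\lambda^+(f)=\lambda^-(f)$, or if $m$ is both an $s$-state and a $u$-state, then some disintegration of $m$ is an invariant family.
\end{teo}

(Invariance under $Df$ holds almost everywhere for any disintegration, and so everywhere for a continuous one.)

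The next criterion appears in \cite{LMY}. The idea of testing continuity on a limit of lifts goes back to Furstenberg and Kifer \cite{FK} and to Avila and Viana \cite{AV1}. Our proof passes a bound on densities to the limit, as one does for Gibbs $u$-states \cite[Section 11.2]{BDV}; compare the projective $u$-Gibbs measures of \cite{COSY}.

\begin{prop}\label{discont}
Let $f$ be a discontinuity point of $\lambda\colon\B\to\mathbb{R}^2$. Then $\lambda^+(f)>\lambda^-(f)$, and $E^+$ and $E^-$ agree almost everywhere with continuous, everywhere distinct line fields that are invariant under $Df$ and all holonomies. In particular $f\in\Rig$.
\end{prop}

\begin{proof}
By \eqref{sum}, there are $f_k\to f$ such that $\lambda^+(f_k)$ converges to a number other than $\lambda^+(f)$. Each $f_k$ has a $u$-state $m_k$ with $\int\Phi_{f_k}\,dm_k=\lambda^+(f_k)$. Indeed, take $m^+$ if the exponents of $f_k$ differ, and any lift if they coincide (Lemma \ref{lifts} and Theorem \ref{IP}). Along a subsequence, $m_k$ converges to a lift $m$ for $f$, and $\int\Phi_f\,dm\neq\lambda^+(f)$. By Lemma \ref{lifts},
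\[
\lambda^+(f)>\lambda^-(f)\qquad\text{and}\qquad m=(1-t)m^++t\,m^-\quad\text{with }t>0 .
\]

Spread $m$ along the unstable leaves by setting
\[
\widetilde m=\iint (H^u_{x,y})_*m_x\;d\sigma_x(y)\,d\mu(x),
\]
and define $\widetilde m_k$ in the same way from $f_k$ and $m_k$. Since $m_k$ is a $u$-state, Lemma \ref{ac} gives
\[
\widetilde m_k=\iint m_{k,y}\;d\sigma_{k,x}(y)\,d\mu(x)\leq C\,m_k ,
\]
with $C$ independent of $k$. For continuous $\varphi$ on $\PP(TM)$, the integral $\int\varphi(H^u_{x,y}\xi)\,d\sigma_x(y)$ is jointly continuous in the map and in $(x,\xi)\in\PP(E^c)$. Hence $\widetilde m_k\to\widetilde m$, and so
\[
\widetilde m\leq C\,m .
\]

Thus $\widetilde m$ is carried by the lines $E^\pm(y)$ at regular points $y$. As $t>0$, for $\mu$-almost every $x$ and $\sigma_x$-almost every $y$ the line $H^u_{x,y}E^-(x)$ is $E^+(y)$ or $E^-(y)$. It cannot be $E^+(y)$, which is the image of $E^+(x)$. So for all $x$ in a set $Y$ of full measure,
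\begin{equation}\label{ae}
H^u_{x,y}E^-(x)=E^-(y)\qquad\text{for $\sigma_x$-almost every }y.
\end{equation}

By absolute continuity we may assume that $Y$ has full leaf volume in each unstable leaf it meets. If $x,x'\in Y$ and $d^u(x,x')<1$, some $y$ satisfies \eqref{ae} for both points, and therefore $H^u_{x,x'}E^-(x)=E^-(x')$. Any two points of $Y$ in one leaf are joined by finitely many such steps. So the $s$-state $m^-$ is also a $u$-state.

By Theorem \ref{IP}, $m^-$ disintegrates as an invariant family. This family consists of Dirac masses almost everywhere, hence everywhere, which proves the assertion about $E^-$. By \eqref{sum}, $\lambda^+(f_k^{-1})=-\lambda^-(f_k)$ converges to a number other than $\lambda^+(f^{-1})$, so the same argument for the inverses treats $E^+$. Finally, the set where $E^+\neq E^-$ is non-empty and saturated by both foliations. By accessibility it is $M$.
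\end{proof}

\section{Accessibility and holonomies along paths}

We need the stable accessibility theorem of Avila and Viana, in the form recorded by Marin.

\begin{teo}[{\cite{AV2}, \cite[Proposition 5.7 and Corollary 5.8]{M}}]\label{access}
Let $f$ be an accessible partially hyperbolic diffeomorphism with $\dim E^c=2$. There is $N$ with the following property. If $f_k\to f$ in the $C^1$ topology, $p\in M$, and $x_k$ is a convergent sequence in $M$, then for infinitely many $k$ some $N$-path of $f_k$ joins $p$ to $x_k$.
\end{teo}

It follows that, given $p$ and $f_k\to f$, for all large $k$ \emph{every} point is joined to $p$ by an $N$-path of $f_k$. Otherwise a convergent subsequence of exceptional points would contradict the theorem.

For an $su$-path $\zeta$, let $H_\zeta$ be the composition of the holonomies along its legs.

\begin{lemma}\label{compact}
Let $f_k\to f$ in $\B$ and let $\zeta_k$ be an $N$-path of $f_k$. Along a subsequence, $\zeta_k$ converges to an $N$-path $\zeta$ of $f$ and $H_{\zeta_k}\to H_\zeta$. In particular, there is $K$ such that $\|H_\zeta^{\pm1}\|\leq K$ for all $N$-paths $\zeta$ of $f$.
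\end{lemma}

\begin{proof}
Choose a subsequence along which the number of legs and their marks are constant and the points converge. Then use continuity of the leaves and Proposition \ref{hol}(c). For the last assertion take $f_k=f$.
\end{proof}

\section{Proof of Theorems A and C}

\begin{teo}\label{main}
If $f_k\to f$ in $\B$ and every $f_k$ is rigid, then $\lambda(f_k)\to\lambda(f)$.
\end{teo}

Step 2 below follows the idea of \cite[Section 6]{LMY}, where the $f_k$ have equal exponents and the two atoms come from a periodic point. Returning to a base point along $su$-paths, as in Step 1, is a familiar device in the study of cocycles; see \cite{KK,BPS}.

\begin{proof}
Suppose not, and pass to a subsequence along which $\lambda(f_k)$ stays away from $\lambda(f)$. Then $f$ is a discontinuity point. Let $E^\pm$ be the continuous line fields of Proposition \ref{discont}, let $N$ and $K$ be as in Section 5, and let $(m_{k,x})_{x\in M}$ be an invariant family for $f_k$.

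\smallskip
\emph{Step 1: a hyperbolic return map.} Since $\lambda^+(f)>\lambda^-(f)$, there are $p\in M$ and $n\geq1$ with
\begin{equation}\label{gap}
K^{-1}\,\|Df^n|E^+(p)\|>K\,\|Df^n|E^-(p)\| .
\end{equation}
For large $k$ and each $x\in M$, choose an $N$-path of $f_k$ from $p$ to $x$ and call its holonomy $T_{k,x}$. The linear map
\[
L_k=\bigl(T_{k,f_k^n(p)}\bigr)^{-1}\circ Df_k^n
\]
sends the center space of $f_k$ at $p$ to itself and preserves $m_{k,p}$.

By Lemma \ref{compact} we may assume that $L_k\to L=H_\zeta^{-1}\circ Df^n|E^c(p)$, where $\zeta$ is an $N$-path of $f$ from $p$ to $f^n(p)$. The lines $E^\pm(p)$ are eigenlines of $L$, and by \eqref{gap} their eigenvalues have different moduli. So for large $k$ the eigenvalues of $L_k$ are real and of different moduli, with eigenlines $e_k^\pm\to E^\pm(p)$. No other line is recurrent under $L_k$. Hence $m_{k,p}$ is carried by $\{e_k^+,e_k^-\}$.

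\smallskip
\emph{Step 2: an invariant line field.} Put $e_k^\pm(x)=T_{k,x}\,e_k^\pm$. By holonomy invariance,
\[
m_{k,x}=a_k^+\,\delta_{e_k^+(x)}+a_k^-\,\delta_{e_k^-(x)}\qquad\text{for all }x\in M,
\]
with weights independent of $x$. Moreover,
\begin{equation}\label{unif}
e_k^\pm(x)\to E^\pm(x)\qquad\text{uniformly in }x .
\end{equation}
Indeed, take any subsequence and any points $x_k$. Lemma \ref{compact} gives a further subsequence with $x_k\to x$ and $T_{k,x_k}\to H_\eta$, where $\eta$ is a path of $f$ from $p$ to $x$. Along it, $e_k^\pm(x_k)\to H_\eta E^\pm(p)=E^\pm(x)=\lim E^\pm(x_k)$.

Passing to a subsequence, fix a sign $\tau\in\{+,-\}$ with $a_k^\tau>0$ for all $k$. Let $3\varepsilon>0$ be the minimum distance between $E^+(x)$ and $E^-(x)$. By \eqref{unif}, for large $k$ and all $x$,
\[
e_k^\tau(x)\text{ is the only atom of $m_{k,x}$ at distance at most $\varepsilon$ from }E^\tau(x).
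\]
Since $m_{k,x}$ is continuous in $x$, so is $e_k^\tau(x)$. The line $Df_k\,e_k^\tau(x)$ is an atom of $m_{k,f_k(x)}$. For large $k$ it is uniformly close to $Df\,E^\tau(x)=E^\tau(f(x))$, and hence within $\varepsilon$ of $E^\tau(f_k(x))$. Therefore $Df_k\,e_k^\tau(x)=e_k^\tau(f_k(x))$.

\smallskip
\emph{Step 3: the exponents.} As the line field $e_k^\tau$ is invariant, $\int\Phi_{f_k}(e_k^\tau(x))\,d\mu(x)$ is one of the two center exponents of $f_k$. By \eqref{unif} it converges to $\int\Phi_f(E^\tau(x))\,d\mu(x)=\lambda^\tau(f)$. By \eqref{sum}, the other exponent of $f_k$ converges to the other exponent of $f$. Taking the maximum and the minimum of the two gives $\lambda(f_k)\to\lambda(f)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems A and C]
By Theorem \ref{IP}, the sets $\{\lambda^+=\lambda^-\}$ and $\{\lambda^+=\lambda^-=0\}$ consist of rigid maps. By Theorem \ref{main} both are closed in $\B$, so they meet $\B^r_*(M)$ in $C^r$ closed sets. The first set gives Theorem C.

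The Lyapunov spectrum of a symplectic map is symmetric about zero and $\dim M$ is even, so zero has even multiplicity. The exponents along $E^s$ and $E^u$ do not vanish. Hence $f\in\B^r_\omega(M)$ fails to be non-uniformly hyperbolic exactly when it lies in the second set. This gives Theorem A.
\end{proof}

\section{Proof of Theorems B and D}

Since we never perturb a map, the result holds inside any family.

\begin{teo}\label{family}
Let $X$ be a topological space and $\iota\colon X\to\B$ a continuous map. Then $\lambda\circ\iota$ is continuous at every point of an open and dense subset of $X$.
\end{teo}

\begin{proof}
Let $\overline{\Rig}$ be the closure of $\Rig$ in the metrizable space $\B$. We claim that the restriction of $\lambda$ to $\overline{\Rig}$ is continuous. Let $g_k\to f$ in $\overline{\Rig}$. Theorem \ref{main}, applied at $g_k$, provides $f_k\in\Rig$ with $\operatorname{dist}(f_k,g_k)<1/k$ and $|\lambda(f_k)-\lambda(g_k)|<1/k$. Applied at $f$, it gives $\lambda(f_k)\to\lambda(f)$. Hence $\lambda(g_k)\to\lambda(f)$, as claimed.

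The set $F=\iota^{-1}(\overline{\Rig})$ is closed, so $\mathcal U=\operatorname{int}F\cup(X\setminus F)$ is open and dense. The map $\lambda\circ\iota$ is continuous at the points of $\operatorname{int}F$ by the claim. It is continuous at the points of $X\setminus F$ by Proposition \ref{discont}.
\end{proof}

Theorems B and D follow by taking $X=\B^r_\omega(M)$ and $X=\B^r_\mu(M)$ with the $C^r$ topology, and $\iota$ the inclusion of Remark \ref{basic}. \qed

\end{document}
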